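# On Burshtein's Inequality for Uniform Covers of Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that finitely many cosets cover each element of a group equally often, and that no index occurs more than $M$ times. Z.-W. Sun showed that the primes dividing the indices are at most $e^\gamma M\log M+O(M\log\log M)$ if the subgroups are subnormal, or if the group is finite solvable with a normal Sylow subgroup for its largest prime. We prove this bound, and his bound for the number of these primes, for all solvable groups. The constant $e^\gamma$ is optimal. We also prove that both bounds are false for arbitrary groups, even for partitions. The order of magnitude $M\log M$ remains correct when the nonabelian composition factors have bounded order.

## 1. Introduction

A finite system
$$\mathcal A=\{a_iG_i\}_{i=1}^k\tag{1.1}$$
of left cosets in a group $G$ is a *uniform cover* if all elements of $G$ lie in the same number of its members. It is *nontrivial* if some $G_i\ne G$. The indices $n_i=[G:G_i]$ of a uniform cover are finite (see [Su, §1]). Hence so is the quotient $\bar G$ of $G$ by the core of $\bigcap_iG_i$.

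We say that $\mathcal A$ has *multiplicity at most $M$* if no number occurs more than $M$ times among the $n_i$. Let $P$ be the set of primes dividing $n_1\cdots n_k$, and put
$$p_*=\min P,\qquad p^*=\max P,\qquad C=\prod_{r\in P}\frac r{r-1}.$$

Herzog and Schönheim [HS] conjectured that every nontrivial coset partition repeats an index. For partitions of $\mathbb Z$, Burshtein [Bu] conjectured the quantitative statement
$$p^*\le MC.\tag{1.2}$$
This was proved by Simpson [Si] and by Berger, Felzenbaum and Fraenkel, who extended it to finite nilpotent and pyramidal groups [BFF1, BFF2].

Sun [Su, Theorem 4.3] treated uniform covers in which the $G_i$ are subnormal, or $\bar G$ is solvable with a normal Sylow subgroup for its largest prime. He obtained (1.2) with strict inequality. From it he deduced $M\ge p_*$, the estimates (ii) and (iii) below, and $\log\min n_i=O(M\log^2M)$.

Recently Menon [Me] proved the Herzog–Schönheim conjecture for all solvable groups. It is also known for simple groups [GM] and almost simple groups [OH]. These results concern partitions with $M=1$. We remove the normal Sylow hypothesis from Sun's estimates for every $M$, keeping his constants and error terms.

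**Theorem 1.1.** *Let (1.1) be a nontrivial uniform cover of multiplicity at most $M$, and suppose that $\bar G$ is solvable. Then the following hold with absolute constants, where $M\ge3$ in (ii)–(iv) and $\gamma$ is Euler's constant.*

(i) *$M\ge p_*$ and $p^*\le MC\,(1+O(1/\log p^*))$. If $p^*$ is sufficiently large and is not a Mersenne prime, then $p^*<MC$.*

(ii) *$p^*\le e^\gamma M\log M+O(M\log\log M)$.*

(iii) *$|P|\le e^\gamma M+O(M/\log M)$.*

(iv) *$\log\min_i n_i=O(\log^2M)$.*

The main terms in (ii) and (iii) are attained in $\mathbb Z$ (Remark 5.1). Part (iv) is only a by-product; for covers of $\mathbb Z$ a stronger estimate is in [KKL].

One would like to have Theorem 1.1 with no hypothesis on $\bar G$. This is impossible.

**Theorem 1.2.** *There are a finite group $\Gamma$ and a constant $c>0$ with the following property. For every large $M$, the group $\Gamma\times\mathbb Z$ has a coset partition of multiplicity at most $M$ such that every prime up to $(1+c)e^\gamma M\log M$ divides some index. In particular (1.2), (ii) and (iii) are all false for general groups.*

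For any fixed $\Gamma$, only the constant can fail.

**Theorem 1.3.** *Let (1.1) be a nontrivial uniform cover of multiplicity at most $M$, where $M\ge2$. If the nonabelian composition factors of $\bar G$ have order at most $B$, then $p^*=O_B(M\log M)$.*

We do not settle the Herzog–Schönheim conjecture. For solvable groups, (1.2) itself remains unproved when $p^*$ is a Mersenne prime or one of finitely many other primes. We also do not claim, as Sun could in his setting, that the frequently repeated index is a multiple of $p^*$.

Our starting point is Menon's method. He applies Sun's inequality for unions of cosets modulo the subgroup generated by the $p^*$-elements. The resulting count has an extra term for each prime $r<p^*$, and these terms can be comparable with the main term. The new work for Theorem 1.1 lies in removing them. The group in Theorem 1.2 comes from a square complex and Agol's theorem.

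Throughout, $p$ and $r$ denote primes, and $\varphi$ is Euler's function. A *$P$-number* is a positive integer whose prime divisors all lie in $P$. For a finite group $N$, we write $O^{p'}(N)$ for the subgroup generated by its $p$-elements. The mean of a function on a finite group $G$ is written $\int f$.

Section 2 contains lemmas on indices, and Section 3 treats unions of cosets. Theorems 1.1 and 1.3 are proved in Section 4, and Theorem 1.2 in Section 5.

## 2. Lemmas on Indices of Subgroups

Fix a prime $p$. For $r\ne p$, let $b_r$ be the least power $r^n$, $n\ge1$, that is congruent to $1$ modulo $p$. If $r<p$, then $r-1$ is prime to $p$, so
$$b_r=k_rp+1\quad\text{with}\quad (r-1)\mid k_r.\tag{2.1}$$

**Lemma 2.1.** *Let $H$ be a subgroup of a finite $p$-solvable group $N$. If $[N:H]$ is divisible neither by $p$ nor by any $b_r$, then $O^{p'}(N)\le H$.*

*Proof.* We use induction on $|N|$. Let $K$ be a minimal normal subgroup. By induction $O^{p'}(N)\le HK$. If $K$ is a $p$-group, then $K\le H$ and we are done. Otherwise $p\nmid|K|$, and we may replace $N$ by $HK$. Let $Q\le H$ be a Sylow $p$-subgroup of $N$. We use the standard facts on coprime action [Is2, §3E].

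For each $r\neq p$, choose $Q$-invariant Sylow $r$-subgroups $R_0\le R$ of $H\cap K$ and $K$. There is a $Q$-invariant subnormal series from $R_0$ to $R$ with elementary abelian factors. Each factor has order less than $b_r$, so $Q$ acts trivially on it. Thus $R=R_0C_R(Q)$.

Now $C_R(Q)$ and $C_{R_0}(Q)$ are Sylow subgroups of $C_K(Q)$ and $C_{H\cap K}(Q)$. Comparing $r$-parts gives $[C_K(Q):C_{H\cap K}(Q)]=[K:H\cap K]$. Hence $N=HC_K(Q)$, and all conjugates of $Q$ lie in $H$. ∎

*Remark 2.1.* For solvable groups this is Menon's cyclotomic divisibility lemma [Me].

**Lemma 2.2.** *For large $p$, at most one prime $r<p$ satisfies $b_r\le p\log^4p$. The sum of $1/b_r$ over the primes $r<p$ with $b_r>p\log^4p$ is $O(1/(p\log^2p))$.*

*Proof.* Suppose that $b_r=r^n$ and $b_{r'}=r'^{\,n'}$ both satisfy the bound, with $r\ne r'$. By (2.1), the numbers $r,r',k_r,k_{r'}$ are $O(\log^4p)$. Also $n,n'=O(\log p)$. The number
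$$n\log r-n'\log r'+\log\frac{k_{r'}}{k_r}=\log\frac{p+1/k_r}{p+1/k_{r'}}$$
is nonzero and has absolute value less than $1/p$.

By Baker and Wüstholz [BW], a nonzero linear form in the logarithms of three positive rationals of height at most $X\ge3$, with integer coefficients bounded by $Y\ge3$, has absolute value at least $\exp(-O(\log^3X\log Y))$. Here this is $\exp(-O((\log\log p)^4))$, a contradiction.

If $b_r\le p^3$, then $r$ has order $O(\log p)$ modulo $p$, and there are $O(\log^2p)$ such residues. The primes with $b_r>p^3$ contribute at most $p^{-2}$. This gives the second assertion. ∎

When $p$ is a Mersenne prime, $b_2=p+1$ is too small for arithmetic alone to suffice. We then need the following structural fact.

**Lemma 2.3.** *Let $p=2^a-1$ with $a\ge5$, and put $t=\lfloor a/2\rfloor$. Let $N=O^{p'}(N)$ be a finite solvable group. Let $H$ be a proper subgroup whose index is not divisible by $p$, by $2^{2a}$, or by $b_r$ for any odd $r$. Then $N$ has a normal subgroup $R$ such that $N/R\cong\mathbb F_{2^a}\rtimes\mathbb F_{2^a}^\times$ and*
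$$KRH=KH$$
*for every $K\le N$ whose index is not divisible by the $t$-th power of a prime.*

*Proof.* Let $H_0\ge H$ be maximal in $N$, and let $R$ be its core. The index of $H_0$ is a prime power, so by Lemma 2.1 it is $2^n$ with $a\le n<2a$. Thus $N/R=V\rtimes X$, where $V=\mathbb F_2^n$ and $X\le GL_n(2)$ is irreducible and generated by $p$-elements.

By the Fong–Swan theorem [Se, §16.3], the Brauer character of $V$ lifts to a complex character of $X$ of degree $n$. Its kernel is a normal $2$-subgroup, hence trivial. By Itô's theorem [Is1, Chapter 14], a solvable group with a faithful character of degree less than $p-1$ has a normal Sylow $p$-subgroup. So $X$ is a $p$-group. Since $p^2\nmid|GL_n(2)|$, we get $|X|=p$ and $n=a$. This identifies $N/R$.

Let $E$ be the preimage of $V$ in $N$, and let $Q\le H$ be a Sylow $p$-subgroup. Put $B=R\cap O^{p'}(H_0)$. Then $Q$ centralizes the $p'$-group $R/B$, and $B\le H$ by Lemma 2.1 applied to $H_0$. We claim that
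$$\text{no normal subgroup }D\text{ of }N\text{ satisfies }B\le D<R.\tag{2.2}$$
Otherwise $Q$, and hence its normal closure $N$, centralizes $R/D$. Enlarging $D$, we may assume that $|R/D|$ is a prime $r\ne p$.

If $r$ is odd, $E/D$ is abelian. If $r=2$, squaring in $E/D$ defines a quadratic form on $V$. This form is constant on the nonzero vectors, since $Q$ permutes them transitively, and it has a nontrivial zero because $a\ge3$. So it vanishes, and $E/D$ is again abelian. Coprime action now gives $E/D=[E/D,Q]\times R/D$. Thus $N$ has a quotient of order $r$, which is impossible. This proves (2.2).

Let $K$ be as in the statement. It suffices to show that $(K\cap R)B=R$. Suppose instead that $(K\cap R)B$ lies in a maximal subgroup $L$ of $R$, whose index is a power of $r$. The image $W$ of $K\cap E$ in $V$ has index dividing $[N:K]$, so its rank exceeds $a-t\ge t$. We show that $r^t$ divides $[R:K\cap R]$. This is a contradiction, as that index divides $[N:K]$.

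*Case 1: $L$ is normal in $R$.* Write $L=\ker\psi$ with $\psi\in\operatorname{Hom}(R,\mathbb F_r)$. Since $Q$ fixes $\psi$, the stabilizer of $\psi$ in $V$ is $Q$-invariant. By (2.2) it is trivial. The $W$-translates of $\psi$ vanish on $K\cap R$, so if they span a space of dimension $j$, then $r^j\mid[R:K\cap R]$. For $r=2$ we have $2^j\ge|W|$. For odd $r$, the faithful action of $W$ on this space is diagonalizable. In both cases $j\ge t$.

*Case 2: $L$ is not normal in $R$.* Let $D$ be the centralizer in $R$ of the socle of $R/\operatorname{core}_R(L)$. Then $B\le D<R$, and $Q$ normalizes $D$. As before, the stabilizer of $D$ in $V$ is trivial.

A maximal subgroup of a solvable group avoids one factor of any given chief series, and that factor is isomorphic, as a module, to the socle of the associated primitive quotient. Conjugating $L$ by $K\cap E$ produces $|W|$ different centralizers. Hence $K\cap R$ avoids at least $|W|$ different $r$-factors in a chief series of $R$. So $r^{|W|}$ divides $[R:K\cap R]$. ∎

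## 3. On Unions of Cosets

In this section $G$ is finite, $N$ is a normal subgroup, and $A_i=a_iG_i$. Put $e_i=[N:N\cap G_i]$. For $J\subseteq\{1,\dots,k\}$ and $x\in G$, let
$$S_J(x)=\{e_i: i\in J,\ x\in A_iN\}.$$
Let $\mathcal C$ be a multiplicative monoid generated by $P$ and finitely many further rationals greater than $1$. For a finite set $S$ of positive integers, define
$$\Phi(S)=\sum_{z\in S\mathcal C}\frac1z.$$

**Lemma 3.1.** *Let $G=Q_0\trianglerighteq\cdots\trianglerighteq Q_l=N$, and put $d_{ij}=[Q_{j-1}:(G_i\cap Q_{j-1})Q_j]$. Suppose that $d_{ij}/d_{i'j}\in\mathcal C$ whenever $d_{ij}>d_{i'j}$. If (1.1) has multiplicity at most $M$, then for nonempty $J$,*
$$\sum_{i\in J}\frac1{n_i}<M\,\Phi(\{n_i:i\in J\})\le M\int\Phi(S_J(x)).\tag{3.1}$$

*Proof.* The first inequality holds because $\mathcal C$ is infinite. For the second it suffices to treat $l=1$, since we can then repeat the argument within each coset of $Q_1$. So let $n_i=d_ie_i$, where $A_iN$ has density $1/d_i$ in $G$.

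For $z\in\bigcup_{i\in J}e_i\mathcal C$, let $d(z)$ be the least $d_i$ with $i\in J$ and $z\in e_i\mathcal C$. Then
$$\int\Phi(S_J(x))\ge\sum_z\frac1{z\,d(z)}.$$
It remains to write each $w\in\bigcup_{i\in J}n_i\mathcal C$ as $z\,d(z)$. Choose $i\in J$ with $w\in n_i\mathcal C$ and $d_i$ minimal, and put $z=w/d_i$. If $z\in e_{i'}\mathcal C$ with $i'\in J$ and $d_{i'}<d_i$, then $w=zd_{i'}(d_i/d_{i'})\in n_{i'}\mathcal C$, contrary to the choice of $i$. So $d(z)=d_i$. ∎

*Remark 3.1.* This extends the solvable case of [Su, Theorem 3.1], which goes back to C. A. Rogers for $\mathbb Z$ and to [BFF2] for pyramidal groups.

If $G$ is solvable, a composition series allows us to take for $\mathcal C$ the set of $P$-numbers. Then $\Phi(S)=C\delta(S)$, where $\delta(S)$ is the probability that some member of $S$ divides a random $P$-number $z$, chosen with probability $1/(Cz)$. The exponents of the different primes in $z$ are independent, and $\Pr(r^j\mid z)=r^{-j}$ for $r\in P$.

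For $p\in P$ and $P_0\subseteq P\setminus\{p\}$, define
$$\lambda(P_0)=\max\Big\{1,\ \sum_{r\in P_0}\frac r{r-1}\cdot\frac{p-1}{b_r}\Big\}+\sum_{r\in P\setminus(P_0\cup\{p\})}\frac{p-1}{b_r}.$$

**Lemma 3.2.** *Let $S$ be a finite set of $P$-numbers, each divisible by $p$ or by some $b_r$. Then $p\,\delta(S)\le2\lambda(P_0)$. If no two members of $S$ are coprime, then $p\,\delta(S)\le\lambda(P_0)$.*

*Proof.* Separating the cases $p\mid z$ and $p\nmid z$ gives $p\,\delta(S)\le1+\sum_{r\in P\setminus\{p\}}(p-1)/b_r$. This proves the first assertion.

For the second, let $Y$ be the set of primes in $P\setminus\{p\}$ dividing $z$, and let $Y^c$ be its complement in $P\setminus\{p\}$. Let $\mathcal B$ consist of the subsets of $P\setminus\{p\}$ that contain all prime divisors of some member of $S$. Put $\beta=\Pr(Y^c\in\mathcal B)$.

Suppose that a member of $S$ divides $z$. Then $Y^c\notin\mathcal B$, for otherwise $S$ would have two coprime members. So the case $p\mid z$ contributes at most $(1-\beta)/p$ to $\delta(S)$.

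If instead $p\nmid z$, then $Y\in\mathcal B$ and some $b_r$ divides $z$. The family $\mathcal B$ is increasing, and each prime is at least as likely to lie in $Y^c$ as in $Y$. Therefore
$$\Pr(b_r\mid z,\ Y\in\mathcal B)=\frac{\Pr(Y\cup\{r\}\in\mathcal B)}{b_r}\le\frac{\Pr(Y^c\in\mathcal B\mid r\in Y^c)}{b_r}\le\frac r{r-1}\cdot\frac\beta{b_r}.$$
Use this for $r\in P_0$, and the bound $1/b_r$ for the other $r$. We obtain
$$p\,\delta(S)\le1-\beta+\beta\sum_{r\in P_0}\frac r{r-1}\cdot\frac{p-1}{b_r}+\sum_{r\in P\setminus(P_0\cup\{p\})}\frac{p-1}{b_r}\le\lambda(P_0).\qquad∎$$

## 4. On Uniform Covers

Let (1.1) be a nontrivial uniform cover of multiplicity at most $M$. We replace $G$ by $\bar G$, and use the notation of Section 3 with $p=p^*$ and $N=O^{p'}(G)$. Put
$$I=\{i:e_i>1\},\qquad f=\sum_{i\in I}1_{A_i}.$$
The set $I$ is nonempty because $p$ divides an index. The cosets $A_i$ with $i\notin I$ are unions of $N$-cosets. As the cover is uniform, $f$ is constant on each $N$-coset. In particular,
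$$f(x)\ge1\quad\text{whenever}\quad S_I(x)\ne\emptyset.\tag{4.1}$$

**Theorem 4.1.** *If $G$ is solvable, then $p<MC\lambda(P_0)$ for every $P_0\subseteq P\setminus\{p\}$.*

*Proof.* By Lemma 2.1, each $e_i$ with $i\in I$ is divisible by $p$ or by some $b_r$. If $f(x)=1$, the nonempty sets $A_i\cap xN$, $i\in I$, are disjoint. Cosets of subgroups of coprime index always meet, so no two members of $S_I(x)$ are then coprime. Lemma 3.2 and (4.1) thus give $p\,\delta(S_I(x))\le\lambda(P_0)f(x)$ for all $x$. By (3.1),
$$0<\int f<\frac{MC\lambda(P_0)}p\int f.\qquad∎$$

**Theorem 4.2.** *If $G$ is solvable and $p$ is a Mersenne prime, then $MC/p\ge1-O(1/\log p)$.*

*Proof.* We may assume that $p=2^a-1$ is large and that $\kappa=MC/p<1$. Let $t=\lfloor a/2\rfloor$, and divide $I$ into three sets:

- $I_1$: $p\mid e_i$, and no $t$-th power of a prime divides $e_i$;
- $I_2$: $e_i$ is not divisible by $p$, by $2^{2a}$, or by $b_r$ for any odd $r$;
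- $I_3$: the remaining $i$.

Write $m_j=\sum_{i\in I_j}1/n_i$ and $m=m_1+m_2+m_3=\int f$.

For $i\in I_2$ we have $2^a\mid e_i$ by Lemma 2.1. For $i\in I_3$, the number $e_i$ is a multiple of $p^2$, of $2^{2a}$, of some $pr^t$, or of some $b_r$ with $2<r<p$. By Lemma 2.2, in which the exceptional prime is $2$, the reciprocals of these numbers sum to $O(1/(p\log^2p))$. So (3.1) and (4.1) give
$$m_2\le\kappa m,\qquad m_3=O(m/\log^2p).\tag{4.2}$$

Put $g=f-\sum_{i\in I_2}1_{A_i}\ge0$. We claim that the mean of $g$ on any coset $xN$ is at least $p\,\delta(S_{I_1}(x))$. We may assume that $S_{I_1}(x)\neq\emptyset$. Among the $i\in I_1$ with $x\in A_iN$, choose one for which the $2$-part $2^s$ of $e_i$ is least. Then $p\,\delta(S_{I_1}(x))\le2^{-s}$. Write $A_i\cap xN=yK$ with $K=G_i\cap N$. The mean of $g$ on $yK$ is at least $1$.

For $j\in I_2$, put $H_j=G_j\cap N$. If $L\le N$, the mean of $1_{A_j}$ on $yL$ depends on $L$ only through its orbit $LH_j/H_j$. Let $R$ be the intersection of the normal subgroups that Lemma 2.3 attaches to the $H_j$, with $R=N$ if $I_2=\emptyset$. Then $KRH_j=KH_j$ for all $j\in I_2$. Hence $g$ has mean at least $1$ on $yKR$.

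The group $N/R$ has a normal Sylow $2$-subgroup $E/R$ of $p$-power index. Thus $[KE:KR]$ divides $2^s$, and $g$ has mean at least $2^{-s}$ on $yKE$. Finally, $KE$ has $p$-power index in $N$, so $KEH_j=N$ for all $j\in I_2$. The means of $g$ on $yKE$ and on $yN$ are therefore equal. This proves the claim.

The claim and (3.1) yield $m_1\le\kappa\int g=\kappa(m-m_2)$. Combining this with (4.2),
$$(1-\kappa)^2m\le(1-\kappa)(m-m_2)\le m_3=O(m/\log^2p).\qquad∎$$

*Proof of Theorem 1.1.* (i) By (2.1), for $r<p$ we have
$$\frac r{r-1}\cdot\frac{p-1}{b_r}<\frac r{(r-1)k_r}.\tag{4.3}$$
The right side is at most $3/4$ if $r$ is odd. Since $k_2$ is odd, it is at most $2/3$ for $r=2$, unless $p$ is a Mersenne prime, when it equals $2$.

For large non-Mersenne $p$, Lemma 2.2 therefore gives $\lambda(P\setminus\{p\})=1$, and Theorem 4.1 gives $p<MC$. Together with Theorem 4.2, this shows that $p\le MC(1+O(1/\log p))$ always.

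It remains to prove $M\ge p_*$. If $P=\{p\}$, this is Theorem 4.1 with $P_0=\emptyset$. Otherwise take $P_0=\{p_*\}$ to get
$$p-1<M\,\lambda(\{p_*\})\prod_{r\in P,\ r<p}\frac r{r-1}.\tag{4.4}$$

Suppose that $p_*$ is odd. By (2.1) and (4.3),
$$\lambda(\{p_*\})\le1+\sum_r\frac1{r-1}\le\prod_r\frac{r-1}{r-2},$$
where $r\in P$ and $p_*<r<p$. So the coefficient of $M$ in (4.4) is at most a product of factors $n/(n-1)$ with distinct $n\in[p_*,p-1]$. Such a product is at most $(p-1)/(p_*-1)$. Hence $M>p_*-1$.

Suppose that $p_*=2$. We must show that the coefficient of $M$ in (4.4) is at most $p-1$. For $p=3,5,7$ it is at most, respectively,
$$2,\qquad3\Big(1+\frac4{81}\Big)<4,\qquad\frac{15}4\Big(\frac32+\frac6{3^6}+\frac6{5^6}\Big)<6.$$
For $p\ge11$ it is at most
$$F_u(p)=\Big(u+\sum_{2<r<p}\frac1{r-1}\Big)\prod_{r<p}\frac r{r-1},$$
where $u=2$ for Mersenne primes and $u=1$ otherwise. The first factor exceeds $1.9$. Passing to the next prime thus multiplies $F_u(p)$ by at most
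$$\frac p{p-1}\Big(1+\frac1{1.9(p-1)}\Big)\le\frac{p+1}{p-1}.$$
So $F_u(p)/(p-1)$ is nonincreasing. It now suffices to note that $F_1(11)<8.4$ and $F_2(31)<21$.

(ii), (iii) Mertens' theorem and (i) give $p\le M(e^\gamma\log p+O(1))$. Hence $p=O(M\log M)$. It follows that $p\le X=e^\gamma M(\log M+\log\log M+c_1)$ for an absolute constant $c_1$. This is (ii). Part (iii) follows from $\pi(X)=X/\log X+O(X/\log^2X)$.

(iv) With $\sigma=1/(3\log p)$ we have
$$1\le\sum_i\frac1{n_i}\le M\big(\min_in_i\big)^{-\sigma}\prod_{r\le p}(1-r^{\sigma-1})^{-1}.$$
The product is $(\log3p)^{O(1)}$, so (iv) follows from (ii). ∎

*Proof of Theorem 1.3.* We may assume that $p>B$, so that $G$ is $p$-solvable. Let $\mathcal C$ be generated by $P$ and all fractions $d'/d$ with $1\le d<d'\le B$. Lemma 3.1 then applies to a composition series, and $\Phi(\{1\})=O_B(\log p)$. By Lemmas 2.1 and 2.2,
$$\Phi(S_I(x))\le\Phi(\{1\})\Big(\frac1p+\sum_{r<p}\frac1{b_r}\Big)=O_B\Big(\frac{\log p}p\Big).$$
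Now (3.1) and (4.1) give $p=O_B(M\log p)$. ∎

## 5. On Partitions of a Nonsolvable Group

For solvable groups, [Su, Theorem 3.1] says that a union of cosets has at least $\sum\varphi(d)$ elements, where $d$ runs over the numbers dividing the size of one of the cosets. We first build a set $U$ that misses this bound by one. We then show that $U$ has enough exact partitions to exploit the saving.

Let $(p_1,p_2,p_3)=(5,7,11)$. A *column* is a pair $(J,\tau)$ with $J\subseteq\{1,2,3\}$, $|J|\ge2$ and $\tau\in\prod_{j\in J}\mathbb F_{p_j}$. Its group is $\mathbb Z/|J|\mathbb Z$, whose elements we label by $J$.

There are three *rows* $i=1,2,3$. The group $H_i$ of row $i$ is an $\mathbb F_{p_i}$-vector space. It has two basis vectors $u_\xi,v_\xi$ for each pair $\xi=(J,\tau')$ with $i\in J$, $|J|\ge2$ and $\tau'\in\prod_{j\in J\setminus\{i\}}\mathbb F_{p_j}$.

The column $(J,\tau)$ *crosses* each row $i\in J$. In the column group, this crossing is marked by the element labelled $i$. In $H_i$ it is marked by
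$$u_\xi+\tau_iv_\xi,\qquad\xi=(J,\tau|_{J\setminus\{i\}}).$$
The marks in $H_i$ thus fill the lines $u_\xi+\langle v_\xi\rangle$. For marks $x,x',y,y'\in H_i$,
$$x-x'=y-y'\ \text{ and }\ x\ne y\quad\Longrightarrow\quad x,x'\text{ lie on the same one of these lines}.\tag{5.1}$$
Indeed, if they do not, the $u$-coordinates put $y$ on the line of $x$ and $y'$ on that of $x'$. The $v$-coordinates then give $x=y$.

**Lemma 5.1.** *There is a finite group $\Gamma$ in which each row and each column is realized as a coset of a copy of its group. The three rows are disjoint, and each column consists of its marked points in the rows that it crosses.*

*Proof.* Form a square complex with vertices $o$, $z$, and one vertex $\ell$ for each row or column. Join every $\ell$ to $o$ and to $z$. For each crossing of a row $i$ and a column $c$, attach a square with corners $o,i,z,c$.

Make this a complex of groups [BH, III.$\mathcal C$] as follows. The vertex $\ell$ carries its group $H_\ell$, and all other local groups are trivial. At the corner $\ell$ of a square, the twisting element is the mark of the crossing along the edge $\ell o$, and is trivial along $\ell z$. In dimension two there is no cocycle condition.

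The links at $o$ and $z$ are copies of the crossing graph. In the local development at $\ell$, the link is the bipartite graph on two copies of $H_\ell$ in which $h$ is joined to $h+x$ for each mark $x$. All these graphs are simple and bipartite, so the complex of groups is nonpositively curved.

By [BH, III.$\mathcal C$.4.17] it is developable. Its fundamental group $\Lambda$ acts properly and cocompactly on a CAT(0) square complex $Y$, with the prescribed stabilizers.

Suppose that $Y$ contains a flat plane. The plane is tiled by squares, four at each vertex, and it contains a lift of $z$. The four squares there come from two different rows $i,i'$ and two different columns $c,c'$.

At the adjacent lift of $i$, the plane gives a $4$-cycle in the link. Thus the marks $x,x'$ of $c,c'$ in $H_i$ satisfy the hypothesis of (5.1) for some marks $y,y'$. So $c$ and $c'$ have the same set $J$, and their coordinates agree outside $i$. Likewise they agree outside $i'$. Hence $c=c'$, a contradiction.

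By the flat plane theorem [BH, III.H.1.5], $\Lambda$ is hyperbolic. Agol [Ag, Theorem 1.1] proved that a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually special. In particular, $\Lambda$ is residually finite.

The group $\Lambda$ acts simply transitively on the lifts of $o$, so we identify these with $\Lambda$. Fix a lift $\tilde z$ of $z$, and let $\tilde\ell$ be its neighbour above $\ell$. The lifts of $o$ adjacent to $\tilde\ell$ form a coset of a copy of $H_\ell$. The squares at $\tilde z$ make rows and columns meet at the marked points.

Two rows cannot meet. A common point would give a $4$-cycle in the $1$-skeleton of $Y$ containing two row vertices. But every $4$-cycle in a CAT(0) square complex bounds a square, and each square has only one row vertex.

Finally, let $\Gamma$ be a finite quotient of $\Lambda$ that is injective on the union of the rows. ∎

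Let $U\subseteq\Gamma$ be the union of the three rows.

**Lemma 5.2.** *There are $\theta<1$ and a random partition of $U$ into cosets such that, for each $d\ge1$, the expected number of parts of size $d$ is at most $\theta\varphi(d)/d$.*

*Proof.* Write $h_i=|H_i|$. Put $t_J=0.6$ if $|J|=3$, and $t_J=0.15$ if $|J|=2$. Consider the following mutually exclusive events, whose total probability is less than $1$.

- For each $J$, with probability $t_J/\prod_{j\in J}p_j$, take all the columns $(J,\tau)$ as parts.
- For each $i$, with probability $0.3/h_i$, split row $i$ into singletons.

The expected numbers of parts of sizes $1,2,3$ are $0.9$, $0.45$, $0.6$. In each case this equals $0.9\,\varphi(d)/d$.

An event of the first kind removes whole lines from each row $i\in J$. The expected number of lines removed from row $i$ is $\sum_{J\ni i}t_J/p_i=0.9/p_i$.

To partition the rest of such a row, start from the whole row. Repeatedly split any coset that properly contains a removed line into $p_i$ parallel cosets, keeping the removed lines intact. This is possible by fixing the $u$-coordinates first, which separates the lines.

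For each size $d=p_i^j>1$, this leaves at most $p_i-1$ parts per removed line. Their expected number is therefore at most $0.9\,\varphi(d)/d$.

It remains to partition the untouched rows. Choose $\theta\in[0.9,1)$ with $h_i-1.2\le\theta(h_i-1)$ for all $i$. On average, $h_i-1.2$ points of row $i$ lie outside the chosen columns and singletons. On the other hand,
$$\sum_{d\mid h_i,\ d>1}\theta\varphi(d)=\theta(h_i-1).$$
Let $s_d\ge0$ be $\theta\varphi(d)$ minus the expected number of points already placed in parts of size $d$. Then $\sum_{d\mid h_i,\,d>1}s_d$ is at least $h_i$ times the probability that row $i$ is untouched.

When row $i$ is untouched, split it into cosets of one size $d>1$, chosen with probability proportional to $s_d$. The expected number of points in parts of size $d$ is then at most $\theta\varphi(d)$. ∎

**Lemma 5.3.** *Fix $d\ge1$. As $M\to\infty$, there is a list of at least*
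$$(1-o(1))\frac{\varphi(d)}d\,e^\gamma M\log M$$
*partitions of $\mathbb Z$ into residue classes, with trivial partitions and repetitions allowed, in which every modulus is prime to $d$ and is used at most $M$ times in total.*

*Proof.* Put $y=M/\log M$. Among the integers prime to $d$ with no prime factor above $y$, choose a finite set $\mathcal N$, closed under taking divisors, that carries all but a proportion $o(1)$ of their reciprocal sum. For $n>1$, let $q(n)$ be its largest prime factor, and call $n$ a *child* of $n/q(n)$. Define recursively
$$c(n)=M+\sum_{n'}\left\lfloor\frac{c(n')}{q(n')}\right\rfloor,$$
where $n'$ runs over the children of $n$ in $\mathcal N$.

There are $c(n)$ partitions of $n\mathbb Z$ whose moduli are $n$ and its descendants, each used at most $M$ times in total. Indeed, we may take $M$ trivial partitions, and any $q$ partitions of $nq\mathbb Z$ can be translated to form one of $n\mathbb Z$.

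Since $q(n')\le y$, we have $c(n)-y\ge M-y+\sum_{n'}(c(n')-y)/q(n')$. Thus $c(1)\ge(M-y)\sum_{n\in\mathcal N}1/n$, and Mertens' theorem completes the proof. ∎

*Proof of Theorem 1.2.* Fix $c'>0$ with $(1+c')\theta<1$. If the random partition of Lemma 5.2 equals $\Pi$ with probability $w_\Pi$, take $\lceil w_\Pi(1+c')e^\gamma M\log M\rceil$ copies of $\Pi$.

For large $M$, Lemma 5.3 lets us assign to each part $D$ of size $d$ in these copies its own member of the list for $d$. Use that member to split $D\times\mathbb Z$. We obtain at least $(1+c')e^\gamma M\log M$ coset partitions of $U\times\mathbb Z$.

Their indices have the form $|\Gamma|n/d$ with $(n,d)=1$. Such an index determines $n$ and $d$, so it is used at most $M$ times in total.

Let $p\le(1+c')e^\gamma M\log M$ be prime. Transfer $p$ of these partitions to the sets $U\times(j+p\mathbb Z)$, $0\le j<p$, and add the cosets $\{x\}\times\mathbb Z$ for $x\notin U$. This gives a partition $\mathcal A_p$ of $\Gamma\times\mathbb Z$ of multiplicity at most $M+|\Gamma|$, with an index divisible by $p$.

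To combine the $\mathcal A_p$, split $\mathbb Z$ into $2^T\mathbb Z$ and the classes $2^{t-1}+2^t\mathbb Z$ for $1\le t\le T$. Transfer each $\mathcal A_p$ to $\Gamma\times(2^{t_p-1}+2^{t_p}\mathbb Z)$, and leave the other classes whole. Take $T$ large and the $t_p$ so far apart that different $\mathcal A_p$ give disjoint sets of indices.

The resulting partition has multiplicity at most $M+|\Gamma|+2$. Replacing $M$ by $M-|\Gamma|-2$ proves the first assertion with $c=c'/2$.

This contradicts (ii). It contradicts (iii) by the prime number theorem, and (1.2) by Mertens' theorem. ∎

*Remark 5.1.* The same construction with $\Gamma=U=\{1\}$ gives partitions of $\mathbb Z$, of multiplicity at most $M$, in which all primes up to $(1-o(1))e^\gamma M\log M$ divide a modulus. So $e^\gamma$ cannot be lowered in Theorem 1.1(ii) or (iii).

Theorems 1.2 and 1.3 leave the following undecided.

**Open Question.** Is $p^*$ bounded in terms of $M$ alone for uniform covers of arbitrary groups? If so, is $p^*=O(M\log M)$?
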